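# A short construction of $p$-energy measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sasaya proved that a strongly local regular $p$-energy form satisfying Clarkson's inequalities has a unique family of energy measures, and that these obey the chain and Leibniz rules. We give a short, self-contained proof of the full theorem. The measures come from one application of the Riesz representation theorem, and their locality, convexity and uniqueness follow from one comparison inequality. The argument also shows exactly when energy measures exist in the absence of Clarkson's inequalities.

## 1. Introduction

Let $X$ be a locally compact separable metric space and $\mathfrak m$ a Radon measure on $X$ with full support. Let $1<p<\infty$ and $q=p/(p-1)$. A functional $\Phi\ge0$ on a vector space satisfies the *$p$-Clarkson inequalities* if, for all $u,v$,
$$2\big(\Phi(u)^q+\Phi(v)^q\big)^{p-1}\le \Phi(u+v)^p+\Phi(u-v)^p\le 2\big(\Phi(u)^p+\Phi(v)^p\big)$$
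when $p\le2$, and both reverse inequalities hold when $p\ge 2$.

Let $\mathcal F\subset L^p(\mathfrak m)$ be a linear subspace, and let $\mathcal E:\mathcal F\to[0,\infty)$ be such that $N:=\mathcal E^{1/p}$ is a seminorm. Put $\mathcal C=\mathcal F\cap C_c(X)$. The hypotheses are:

* **(E1)** $\mathcal F$ is complete in the norm $(\mathcal E+\|\cdot\|_{L^p}^p)^{1/p}$.
* **(E2)** If $f\in\mathcal C$, then $f^+\wedge1\in\mathcal C$ and $\mathcal E(f^+\wedge 1)\le\mathcal E(f)$.
* **(E3)** $\mathcal E(f+g)=\mathcal E(f)+\mathcal E(g)$ if $f,g\in\mathcal C$ and $\operatorname{supp}f\cap\operatorname{supp}(g+a)=\emptyset$ for some $a\in\mathbb R$.
* **(E4)** $\mathcal C$ is dense in $\mathcal F$ and uniformly dense in $C_c(X)$.
* **(E5)** $N$ satisfies the $p$-Clarkson inequalities on $\mathcal F$.

A function is *piecewise $C^1$* if each compact interval splits into finitely many closed intervals on which it is $C^1$. We write $\varphi(f)$ for $\varphi\circ f$.

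**Theorem 1** (Sasaya [12, Theorem 2.4]). *Under (E1)–(E5) there is a unique family $(\mu_f)_{f\in\mathcal F}$ of Radon measures on $X$ such that, for every Borel set $A$:*

* **(M1)** *$\mu_f(X)=\mathcal E(f)$ for all $f\in\mathcal F$.*
* **(M2)** *$\mu_f(A)=\mu_g(A)$ if $f,g\in\mathcal C$ and $f-g$ is constant on $A$.*
* **(M3)** *$f\mapsto\mu_f(A)^{1/p}$ is a seminorm on $\mathcal F$.*
* **(M4)** *$f\mapsto\mu_f(A)^{1/p}$ satisfies the $p$-Clarkson inequalities on $\mathcal F$.*

*Moreover, $\mu_{f;g}(A):=\frac1p\frac{d}{dt}\mu_{f+tg}(A)\big|_{t=0}$ defines a signed measure, and for $f,g,h\in\mathcal C$:*

* **(M5)** *$d\mu_{\varphi(f);\psi(g)}=\operatorname{sgn}(\varphi'(f))\,|\varphi'(f)|^{p-1}\psi'(g)\,d\mu_{f;g}$ for piecewise $C^1$ functions $\varphi,\psi$ vanishing at $0$.*
* **(M6)** *$d\mu_{f;gh}=g\,d\mu_{f;h}+h\,d\mu_{f;g}$.*

### Previous work

For $p=2$ this is classical [4, 9]. For general $p$, energy measures were first constructed using self-similarity [11, 13] or a Korevaar–Schoen representation [1, 6]. The problem of a general construction was raised in [8, Section 6.3] and [11, Problem 10.4], and solved in [12]. I know of no other proof of Theorem 1.

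The proof in [12] passes through some thirty intermediate results. It assigns masses to sublevel sets, proves a covering inequality for them, and builds a metric outer measure. It then gives separate approximation arguments for homogeneity, for three of the Clarkson inequalities, for locality, for the fourth Clarkson inequality, and for the triangle inequality. It also imports reflexivity, lower semicontinuity and differentiability results from [5].

### What is new

Let $T_n(t)=\operatorname{dist}(t,2^{-n}\mathbb Z)$. We construct $\mu_f$ through the formula
$$\int|h|^p\,d\mu_f=\lim_{n\to\infty}\mathcal E\big(h\,T_n(f)\big),\qquad f,h\in\mathcal C. \tag{1}$$
Three observations shorten the proof.

1. The $p$-th root of the right side is a seminorm in $h$, and a short argument identifies it as an $L^p$ norm (Proposition 4). This replaces the covering and outer measure arguments.
2. One has $\mu_f(K)\le\mathcal E(u)$ whenever $u=f$ on $K$. This gives locality, uniqueness, and a principle that transfers all four Clarkson inequalities and convexity from $\mathcal E$ to $\mu_\cdot(A)$ at once.
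3. Homogeneity follows from uniqueness. Together with convexity, it gives the triangle inequality.

Only standard measure theory and elementary facts about convex functions are quoted. As a by-product, Theorem 5 gives a necessary and sufficient condition, under (E1)–(E4) alone, for a family satisfying (M1)–(M3) to exist.

### Sources of ideas

From [12] I take the sawtooth functions, the slicing formula in Lemma 3(b), the use of uniform convexity in Lemma 2, and the observation that folding interchanges $f+g$ and $f-g$. Multiplying a cutoff by an oscillating function of $f$ is a classical device for $p=2$; see [10]. Proposition 4 is a concrete relative of the Bohnenblust–Kakutani characterization of $L^p$ spaces [2, 7], and its proof uses a pigeonhole argument in the style of De Giorgi. That Clarkson's inequalities give differentiability was observed in [5].

## 2. An algebra of test functions

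Let $Y=X\cup\{\infty\}$ be the one-point compactification, with $\infty$ isolated if $X$ is compact. It is metrizable, and finite Borel measures on $X$ and $Y$ are Radon. Extend functions in $\mathcal C$ by $0$ at $\infty$, and define
$$\mathcal V=\mathcal C\oplus\mathbb R1_Y\subset C(Y),\qquad \mathcal E(f+c):=\mathcal E(f)\quad(f\in\mathcal C,\ c\in\mathbb R).$$
Then $N=\mathcal E^{1/p}$ is a seminorm on $\mathcal V$, and it inherits (E5). Also $\mathcal C=\{u\in\mathcal V:u(\infty)=0\}$. We write $\|\cdot\|$ for the supremum norm. The first three axioms take the following form.

**(V1)** *Let $u\in\mathcal V$. If functions $w_k=\varphi_k(u)\in\mathcal V$ are $N$-Cauchy and converge uniformly to $w$, then $w\in\mathcal V$ and $N(w_k-w)\to0$.*

Indeed, the functions $w_k-w_k(\infty)$ are supported in one compact subset of $X$. So they converge in $L^p(\mathfrak m)$, and (E1) applies.

**(V2)** *If $u\in\mathcal V$ and $c\in\mathbb R$, then $u^+,\,u\wedge c\in\mathcal V$ and $N(u^+),\,N(u\wedge c)\le2N(u)$.*

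By scaling (E2), for $f\in\mathcal C$ and $b\ge0$ the functions $f^\pm$ and $f^\pm\wedge b$ lie in $\mathcal C$ and have energy at most $\mathcal E(f)$. Now use
$$(f-b)^+=f^+-(f^+\wedge b),\qquad (f+b)^+=f^++b-(f^-\wedge b),\qquad u\wedge c=c-(c-u)^+.$$

**(V3)** *If $u,v\in\mathcal V$ have disjoint supports in $Y$, then $\mathcal E(u+v)=\mathcal E(u)+\mathcal E(v)$.*

One of $u,v$ vanishes at $\infty$, so this is (E3).

For $\varepsilon>0$ and $u\in\mathcal V$ put
$$S_\varepsilon u=u-(u^+\wedge\varepsilon)+(u^-\wedge\varepsilon)\in\mathcal V.$$
This function vanishes on $\{|u|\le\varepsilon\}$. Given $g\in C(Y)$, (E4) provides $u\in\mathcal V$ with $\|u-g\|\le\varepsilon$, and then $\|S_\varepsilon u-g\|\le2\varepsilon$. Hence:

**(V4)** *Each $g\in C(Y)$ is a uniform limit of functions in $\mathcal V$ that vanish on $\{g=0\}$.*

Consequently, for a finite Borel measure $\lambda$ on $Y$ and a compact set $K$,
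$$\lambda(K)=\inf\Big\{\int|h|^p\,d\lambda:\ h\in\mathcal V,\ h=1\text{ on }K\Big\}. \tag{2}$$
This is standard with $C(Y)$ in place of $\mathcal V$; now apply (V4) to $1-h$.

The construction needs (E5) only through the following property:
$$\lim_{\varepsilon\downarrow0}N(u\wedge\varepsilon)=0\qquad\text{whenever }0\le u\in\mathcal V. \tag{T}$$

**Lemma 2.** *(E1)–(E5) imply (T).*

*Proof.* Let $H_k$ be the convex hull of $\{u\wedge\varepsilon:0<\varepsilon\le1/k\}$. The numbers $d_k=\inf_{H_k}N$ increase to some $d\le2N(u)$. Choose $w_k\in H_k$ with $N(w_k)\le d+1/k$. Let $r=\max(p,q)$ and $l\ge k$. The lower Clarkson bound, applied to the pair $(w_k\pm w_l)/2$, gives
$$N\Big(\frac{w_k-w_l}2\Big)^r\le\Big(d+\frac1k\Big)^r-N\Big(\frac{w_k+w_l}2\Big)^r\le\Big(d+\frac1k\Big)^r-d_k^r\longrightarrow0.$$
Since $\|w_k\|\le1/k$, (V1) yields $N(w_k)\to0$. For fixed $k$ and all small $\varepsilon$ we have $u\wedge\varepsilon=w_k\wedge\varepsilon$, so $N(u\wedge\varepsilon)\le2N(w_k)$. ∎

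From here to the end of Section 4 we use only (E1)–(E4) and (T), except to prove (M4). By (T),
$$N(S_\varepsilon u-u)\to0\quad\text{as }\varepsilon\downarrow0,\qquad u\in\mathcal V. \tag{3}$$

**Lemma 3.** *Let $u,v\in\mathcal V$.*

*(a) If $uv=0$, then $\mathcal E(u+v)=\mathcal E(u)+\mathcal E(v)$.*

*(b) If $\varphi$ is piecewise $C^1$ on a compact interval $J\supset u(Y)$, then $\varphi(u)\in\mathcal V$ and $N(\varphi(u))\le\operatorname{Lip}_J(\varphi)N(u)$. If $\varphi$ is piecewise affine with slopes $\pm1$, then $N(\varphi(u))=N(u)$.*

*(c) $uv\in\mathcal V$, and $N(uv)\le\big(\|v\|+\|u\|/t\big)\big(tN(v)+N(u)\big)$ for all $t>0$.*

*Proof.* (a) The supports of $S_\varepsilon u$ and $v$ are disjoint. Apply (V3) and (3).

(b) First let $\varphi$ have constant slope $s_i$ on each interval $[a_{i-1},a_i]$ of a partition of $J$. Put $u_i=(u-a_{i-1})^+\wedge(a_i-a_{i-1})$. Then $\varphi(u)=\varphi(a_0)+\sum_is_iu_i\in\mathcal V$. The sum $\sum_{i<j}s_iu_i$ is constant on $\{u_j\ne0\}$. Subtracting that constant and applying (a), we get by induction
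$$\mathcal E(\varphi(u))=\sum_i|s_i|^p\,\mathcal E(u_i).$$
Taking all $s_i=1$ gives $\mathcal E(u)=\sum_i\mathcal E(u_i)$. Both claims follow for piecewise affine $\varphi$.

For general $\varphi$, interpolate linearly on finer and finer partitions containing its break points. The interpolants $\varphi_k$ converge uniformly to $\varphi$, and $\operatorname{Lip}_J(\varphi_k-\varphi)\to0$. By the affine case, $(\varphi_k(u))$ is $N$-Cauchy. Apply (V1).

(c) By (b), $w^2\in\mathcal V$ and $N(w^2)\le2\|w\|N(w)$ for $w\in\mathcal V$. So $4uv=(u+v)^2-(u-v)^2$ gives $uv\in\mathcal V$ and
$$N(uv)\le(\|v\|+\|u\|)(N(v)+N(u)).$$
Replace $v$ by $tv$ and divide by $t$. ∎

## 3. The measure of a null sequence

Call a sequence $(u_n)$ in $\mathcal V$ *null* if $\|u_n\|\to0$ and $\sup_nN(u_n)<\infty$. Fix a free ultrafilter $\omega$ on $\mathbb N$, and write $\lim_\omega$ for the limit of a bounded sequence along it. The choice of $\omega$ will not affect the energy measures.

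**Proposition 4.** *For each null sequence $(u_n)$ there is a unique finite Borel measure $\lambda_{(u_n)}$ on $Y$ such that*
$$\int|h|^p\,d\lambda_{(u_n)}=\lim_\omega\mathcal E(hu_n)\qquad(h\in\mathcal V).$$

*Proof.* Uniqueness follows from (2). By Lemma 3(c), $(hu_n)$ is null, so $\rho(h)=\lim_\omega N(hu_n)$ is a finite seminorm on $\mathcal V$. It satisfies
$$\rho(gh)\le\|g\|\,\rho(h),\qquad\text{and}\qquad \rho(g+h)^p=\rho(g)^p+\rho(h)^p\ \text{ if }gh=0. \tag{4}$$
For the first property, apply Lemma 3(c) with $u=hu_n$ and $v=g$, take $\lim_\omega$, and let $t\downarrow0$. The second is Lemma 3(a). In particular $\rho(g)\le\|g\|\rho(1)$, so $\rho$ extends continuously to $C(Y)$. By (V4), the extension still satisfies (4).

For $0\le h\in C(Y)$ put $I(h)=\rho(h^{1/p})^p$. This functional is nonnegative and positively homogeneous. It suffices to show that it is additive. The Riesz theorem then represents $I$ by a measure $\lambda$, and
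$$\rho(h)^p=\rho(h^+)^p+\rho(h^-)^p=\int|h|^p\,d\lambda\qquad(h\in C(Y)).$$

Fix $h_1,h_2\ge0$ in $C(Y)$ and $k\in\mathbb N$. Choose continuous $1/k$-periodic functions $\beta_1,\dots,\beta_k:\mathbb R\to[0,1]$ with disjoint supports, each attaining the value $1$. By (4), for $i=1,2$,
$$\sum_{j=1}^k\rho(\beta_j(h_i))^p=\rho\Big(\sum_{j=1}^k\beta_j(h_i)\Big)^p\le\rho(1)^p.$$
So one of the functions $\beta_j(h_i)$, call it $b_i$, has $\rho(b_i)\le k^{-1/p}\rho(1)$. Put $\chi=(1-b_1)(1-b_2)$. Since $1-\chi=b_1+(1-b_1)b_2$,
$$\rho(1-\chi)\le2k^{-1/p}\rho(1).$$

By periodicity, $\chi$ vanishes wherever $(h_1,h_2)$ lies on a line of a certain square grid of mesh $1/k$ in $\mathbb R^2$. Let $U$ range over the nonempty preimages under $(h_1,h_2)$ of the open grid squares. There are finitely many such sets. The functions $\chi_U=\chi1_U$ are continuous, because $\chi=0$ on $\partial U$. They sum to $\chi$, and their pairwise products vanish.

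Pick $y_U\in U$. Each $h\in\{h_1,h_2,h_1+h_2\}$ oscillates by at most $2/k$ on $U$, so (4) gives
$$\rho\Big(h^{1/p}-\sum_Uh(y_U)^{1/p}\chi_U\Big)\le\|h\|^{1/p}\rho(1-\chi)+(2/k)^{1/p}\rho(1).$$
The right side tends to $0$ as $k\to\infty$. By (4) again, for each of these three functions,
$$I(h)=\lim_{k\to\infty}\sum_Uh(y_U)\,\rho(\chi_U)^p.$$
The sums are linear in $h$, so $I(h_1+h_2)=I(h_1)+I(h_2)$. ∎

## 4. Existence and uniqueness

Write $T_nf$ for $T_n(f)$. For $f\in\mathcal V$, Lemma 3(b) gives $\mathcal E(T_nf)=\mathcal E(f)$, so $(T_nf)$ is null. Define
$$\mu_f:=\lambda_{(T_nf)}.$$
We have $T_n(s)=T_n(t)$ whenever $s\equiv\pm t$ modulo $2^{-n}\mathbb Z$. In particular, $T_n\circ T_k=T_n$ for $n\ge k$. The definition therefore gives
$$\mu_f(Y)=\mathcal E(f),\qquad \mu_{-f}=\mu_f,\qquad\mu_{T_kf}=\mu_f. \tag{5}$$
In Steps 1–4, $f,g,u\in\mathcal V$, the set $K\subset Y$ is compact, and $A\subset Y$ is Borel.

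### Step 1. The comparison inequality

We claim that
$$\mu_f(K)\le\mathcal E(u)\qquad\text{if }u=f\text{ on }K. \tag{6}$$
Put $v=f+S_\varepsilon(u-f)$ and $h=(1-|u-f|/\varepsilon)^+$, both in $\mathcal V$. Then $h=1$ on $K$, and $v=f$ wherever $h\neq0$. Thus $hT_nf=hT_nv$ for all $n$, and
$$\mu_f(K)\le\int h^p\,d\mu_f=\int h^p\,d\mu_v\le\mathcal E(v).$$
By (3), $\mathcal E(v)\to\mathcal E(u)$ as $\varepsilon\downarrow0$.

### Step 2. Locality

We claim that
$$\mu_f(A)=\mu_g(A)\qquad\text{if }T_kf=T_kg\text{ on }A\text{ for some }k. \tag{7}$$
Let $K\subset A$, and let $h\in\mathcal V$ equal $1$ on $K$. For $n\ge k$ we have $hT_ng=T_nf$ on $K$. So (5) and (6) give
$$\mu_f(K)=\mu_{T_nf}(K)\le\mathcal E(hT_ng).$$
Taking $\lim_\omega$ and using (2), we get $\mu_f(K)\le\mu_g(K)$. Symmetry and inner regularity prove (7).

### Step 3. Transfer of inequalities

Let $\Sigma$ be the closure in $\mathbb R^3$ of
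$$\big\{\big(\mathcal E(u),\ \mathcal E(v),\ \mathcal E(u+v)+\mathcal E(u-v)\big):u,v\in\mathcal V\big\}.$$
We claim that
$$\big(\mu_f(A),\ \mu_g(A),\ \mu_{f+g}(A)+\mu_{f-g}(A)\big)\in\Sigma. \tag{8}$$

Put $u_n=T_nf$, $v_n=T_ng$ and $\nu=\mu_{f+g}+\mu_{f-g}$. At each point, $u_n\equiv\sigma f$ and $v_n\equiv\tau g$ modulo $2^{-n}\mathbb Z$, for some signs $\sigma,\tau$. Hence, at each point, the pairs
$$\big(T_n(u_n+v_n),\,T_n(u_n-v_n)\big)\quad\text{and}\quad\big(T_n(f+g),\,T_n(f-g)\big)$$
agree up to order. Apply (7) on Borel subsets of the closed set where they agree in the given order, and on Borel subsets of its complement. This gives
$$\nu=\mu_{u_n+v_n}+\mu_{u_n-v_n}\qquad\text{for every }n. \tag{9}$$

The sequences $(u_n\pm v_n)$ are null. Let $\lambda=\lambda_{(u_n+v_n)}+\lambda_{(u_n-v_n)}$. If $h\in\mathcal V$ equals $1$ on $K$, then (9) and (6) give
$$\nu(K)\le\mathcal E(hu_n+hv_n)+\mathcal E(hu_n-hv_n).$$
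Taking $\lim_\omega$ and using (2), we get $\nu\le\lambda$. But (9) and (5) also give $\nu(Y)=\lambda(Y)$. Therefore $\nu=\lambda$.

Thus, for every $h\in\mathcal V$, the triple
$$\Big(\int|h|^p\,d\mu_f,\ \int|h|^p\,d\mu_g,\ \int|h|^p\,d\nu\Big)$$
is the $\omega$-limit of the points of $\Sigma$ given by $(u,v)=(hu_n,hv_n)$. So it lies in $\Sigma$. By (V4) we may let $h\to1_A$ in $L^p(\mu_f+\mu_g+\nu)$, which proves (8).

Each Clarkson inequality is a closed condition on this triple. So under (E5), (8) **proves (M4) on $\mathcal V$**.

### Step 4. Convexity and constants

Since $\mathcal E$ is convex, every $(x,y,z)\in\Sigma$ satisfies $2x\le z$. Applying (8) to the pair $(f+tg,\,sg)$ shows that $F(t)=\mu_{f+tg}(A)$ is midpoint convex. It is locally bounded, since $0\le F(t)\le\mathcal E(f+tg)$. By Jensen's classical theorem it is convex.

(To check this, subtract the chord from $F$ on $[a,b]$, and let $M<\infty$ be the supremum of the difference. Each point of $[a,b]$ is the midpoint of an endpoint and a point of $[a,b]$. So $M\le M/2$.)

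Thus $f\mapsto\mu_f(A)$ is convex. For $g=1$, the function $F$ is convex and bounded on $\mathbb R$, hence constant. So $\mu_{f+c}=\mu_f$ for all $c\in\mathbb R$. Together with (7), this gives $\mu_f(A)=\mu_g(A)$ whenever $f-g$ is constant on $A$.

In particular $\mu_f(\{\infty\})=\mu_0(\{\infty\})=0$. We may therefore regard $\mu_f$ as a measure on $X$, and **(M1) and (M2) hold on $\mathcal C$**.

### Step 5. Uniqueness and homogeneity

Let $(\nu_f)_{f\in\mathcal C}$ be any family of Borel measures on $X$ satisfying (M1), (M2) and $\nu_{-f}=\nu_f$. We claim that $\nu_f=\mu_f$.

The space $X$ splits into finitely many Borel sets, on each of which $T_nf-f$ or $T_nf+f$ is constant. Hence $\nu_{T_nf}=\nu_f$. Let $K\subset X$ be compact, and let $h\in\mathcal V$ equal $1$ on $K$. Then $hT_nf\in\mathcal C$, and
$$\nu_f(K)=\nu_{T_nf}(K)=\nu_{hT_nf}(K)\le\mathcal E(hT_nf).$$
Taking $\lim_\omega$ and using (2), we get $\nu_f\le\mu_f$. The total masses agree, so $\nu_f=\mu_f$.

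For $a\ne0$, apply this to $\nu_f=|a|^{-p}\mu_{af}$. We obtain $\mu_{af}=|a|^p\mu_f$, which also holds for $a=0$. So $f\mapsto\mu_f(A)^{1/p}$ is absolutely homogeneous, and its unit ball is convex by Step 4. This **proves (M3) on $\mathcal C$**.

Uniqueness also shows that $\mu_f$ does not depend on $\omega$. Hence (1) holds as an ordinary limit.

### Step 6. Extension to $\mathcal F$

By (M1) and (M3), for $f,g\in\mathcal C$ and all Borel sets $A$,
$$\big|\mu_f(A)^{1/p}-\mu_g(A)^{1/p}\big|\le N(f-g). \tag{10}$$
Given $f\in\mathcal F$, choose $f_k\in\mathcal C$ with $N(f_k-f)\to0$. By (10), $\mu_{f_k}(A)$ converges uniformly in $A$, to a limit $\mu_f(A)$ independent of the choice of $(f_k)$. A uniform limit of finite measures is a finite measure. Properties (M1), (M3) and (M4) pass to the limit.

Any family satisfying (M1)–(M3) agrees with ours on $\mathcal C$, by Step 5. It also satisfies (10) on $\mathcal F$, so it agrees with ours on $\mathcal F$. This completes existence and uniqueness.

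## 5. The chain and Leibniz rules

**The derivative.** Fix a Borel set $A\subset X$ and put $G(f)=\mu_f(A)$. This functional is convex, and it is $N$-continuous by (10). The upper Clarkson bound in (M4) gives
$$0\le G(f+tg)+G(f-tg)-2G(f)=O\big(|t|^{\min(p,q)}\big)=o(|t|)\qquad(t\to0).$$
So the two one-sided derivatives of $t\mapsto G(f+tg)$ at $0$ coincide, and
$$p\,\mu_{f;g}(A)=\inf_{t>0}\frac{G(f+tg)-G(f)}t=\sup_{t<0}\frac{G(f+tg)-G(f)}t.$$

This exhibits $\mu_{f;g}(A)$ as both upper and lower semicontinuous in $(f,g)$. It is therefore jointly $N$-continuous. As a directional derivative of a convex functional, it is sublinear in $g$. It is also odd in $g$, hence linear.

By (M3), $G(f+tg)\le\big(G(f)^{1/p}+|t|G(g)^{1/p}\big)^p$, and so
$$|\mu_{f;g}(A)|\le\mu_f(A)^{1/q}\,\mu_g(A)^{1/p}. \tag{11}$$
The set function $\mu_{f;g}$ is finitely additive, and (11) makes it countably additive. By (11) and (M2), every level set of $f\in\mathcal C$ or of $g\in\mathcal C$ is $|\mu_{f;g}|$-null. Thus the values of $\varphi'$ and $\psi'$ on a countable set do not matter in (M5).

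**Proof of (M5).** First let $\varphi,\psi$ be piecewise affine. Split $X$ into finitely many Borel sets, on each of which $f$ stays in one affine piece of $\varphi$ and $g$ stays in one affine piece of $\psi$. Let $A$ be a Borel subset of one of these sets, and let $a,b$ be the corresponding slopes. By (M2),
$$\mu_{\varphi(f)+t\psi(g)}(A)=\mu_{af+tbg}(A)\qquad(t\in\mathbb R).$$
The right side equals $|a|^p\mu_{f+(tb/a)g}(A)$ if $a\ne0$, and $|tb|^p\mu_g(A)$ if $a=0$. Differentiating at $t=0$ gives
$$\mu_{\varphi(f);\psi(g)}(A)=\operatorname{sgn}(a)|a|^{p-1}b\,\mu_{f;g}(A),$$
which proves (M5) in this case.

In general, take interpolants $\varphi_k,\psi_k$ as in Lemma 3(b), with $0$ among the nodes. That lemma gives $N(\varphi_k(f)-\varphi(f))\to0$ and $N(\psi_k(g)-\psi(g))\to0$. Also $\varphi_k'\to\varphi'$ and $\psi_k'\to\psi'$ uniformly on the ranges of $f$ and $g$, off a countable set. Evaluate (M5) for $\varphi_k,\psi_k$ on a Borel set, and let $k\to\infty$. The left side converges by joint continuity, and the right side by bounded convergence.

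**Proof of (M6).** By (M5), $d\mu_{f;w^2}=2w\,d\mu_{f;w}$ for $w\in\mathcal C$. Since $4gh=(g+h)^2-(g-h)^2$, linearity gives
$$4\,d\mu_{f;gh}=2(g+h)\,d\mu_{f;g+h}-2(g-h)\,d\mu_{f;g-h}=4g\,d\mu_{f;h}+4h\,d\mu_{f;g}.$$
This completes the proof of Theorem 1. ∎

**Remark.** Suppose two forms on the same domain satisfy the hypotheses, and $\mathcal E\le\widetilde{\mathcal E}$. Then (1) and (10) give $\mu_f\le\widetilde\mu_f$ for all $f\in\mathcal F$. This is the domination principle; compare [9] and [12, Theorem 3.1].

## 6. Without Clarkson's inequalities

This section is not needed for Theorem 1. In settings without (E5), energy measures are often taken as part of the axioms; see [3, Definition 2.1]. Our proof shows when they exist.

**Theorem 5.** *Assume (E1)–(E4). A family of Radon measures satisfying (M1)–(M3) exists if and only if (T) holds. It is then unique and satisfies (1).*

*Moreover, (T) holds if $\mathcal E(\varphi(f))\le\mathcal E(f)$ for all $f\in\mathcal C$ and all piecewise affine $1$-Lipschitz functions $\varphi$ with $\varphi(0)=0$.*

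*Proof.* Given (T), Sections 2–4 prove existence, uniqueness and (1).

Conversely, suppose the family exists, and let $u=f+c\ge0$ with $f\in\mathcal C$. Apply (M1) and (M2) to $(u\wedge\varepsilon)-(c\wedge\varepsilon)\in\mathcal C$. This gives
$$\mathcal E(u\wedge\varepsilon)=\mu_f\big(\{x\in X:0<u(x)<\varepsilon\}\big)\longrightarrow0.$$

For the last assertion, let $0\le u\in\mathcal V$ and $s_k=(u\wedge2^{-k})-(u\wedge2^{-k-1})$. The support of $s_k$ lies in $\{u\ge2^{-k-1}\}$. For $j\ge k+2$, the function $s_j$ is constant on $\{u\ge2^{-k-2}\}$. So, for any finite set $P$ of indices of the same parity, (V3), induction and the contraction hypothesis give
$$\sum_{j\in P}\mathcal E(s_j)=\mathcal E\Big(\sum_{j\in P}s_j\Big)\le\mathcal E(u).$$
Thus $\sum_j\mathcal E(s_j)<\infty$. Separating even and odd indices, we get for $l>k$
$$N\big((u\wedge2^{-k})-(u\wedge2^{-l})\big)\le2\Big(\sum_{j\ge k}\mathcal E(s_j)\Big)^{1/p}\longrightarrow0.$$
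By (V1), $N(u\wedge2^{-k})\to0$. By (V2), $N(u\wedge\varepsilon)\le2N(u\wedge2^{-k})$ for $\varepsilon\le2^{-k}$. This proves (T). ∎
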